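# The Complete Set of Relevant Operators for the Hubbard Hamiltonian in a Magnetic Field, without the Mean Field Approximation

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine all relevant operators of the full Hubbard Hamiltonian with a magnetic field term, among operators whose tails decay faster than a fixed exponential rate. The result holds on every Bravais lattice, for any finite-range hopping and any $U\neq0$. Except on the nearest-neighbour chain, the only such operators are the energy, the particle number, the total spin and, for a nested band, the two $\eta$-pairing operators. On the hypercubic lattice the required rate is explicit and tends to zero with $U$.

## I. Introduction

The Hubbard Hamiltonian is the standard model of correlated electrons on a lattice. Its equations of motion form a hierarchy, since each commutator with the Hamiltonian produces operators involving more sites and more electrons. In the Maximum Entropy Principle [MEP] formalism one looks for finite sets of operators on which this hierarchy closes [1]. These are the relevant operators. They include the conserved quantities and the dynamical symmetries, i.e. the solutions of $[H,Q]=\omega Q$.

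Alam, Khan and Ali [2] applied a mean field approximation to the hopping term and found a closed set of eighteen operators in the presence of a magnetic field. Their Hamiltonian acts on one site, where the operator algebra has dimension sixteen, so some closed set must exist. They proposed carrying the method beyond the mean field.

For the full Hamiltonian, the total spin and Yang's $\eta$-pairing operators [3] are known to be relevant. On the nearest-neighbour chain Shastry [4] found infinitely many local conserved quantities, and Fukai [5] proved that this family is complete. Shiraishi [6] introduced a method for excluding local conserved quantities in spin chains, which was extended to higher dimensions in [7] and to the Holstein–Hubbard chain in [8]. The closest result to ours is that of Futami [9]. For nearest-neighbour hopping on the periodic hypercubic lattice of side $L$ in $d\ge2$, there is no conserved quantity of width $k$ with $3\le k\le L/2$.

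These proofs start from the widest term of the candidate operator, and an operator with tails has no widest term. The restriction matters, because conserved quantities with tails can govern transport and relaxation [10]. Excluding them is listed as an open question in [11], even for generic spin Hamiltonians.

The question addressed here is therefore: what are all the relevant operators of the full Hubbard Hamiltonian in a magnetic field, when tails are allowed? We show that, except on the nearest-neighbour chain, they are spanned by seven operators for a nested band and by five otherwise. The tails must decay exponentially at a rate above a constant $\mu_0$. For nearest-neighbour hopping $\tau$ on $\mathbb Z^d$ this constant is given by

$$\tau\,\sinh\mu_0\;\tanh^3(\mu_0/2)=|U| . \tag{1}$$

We assume neither translation invariance nor particle number conservation of the operators. The result covers the triangular lattice and the chain with further-neighbour hopping, where to our knowledge it is new even for strictly local conserved quantities.

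The main step is a weighted estimate that is uniform in the number of electrons. It uses exponential weights in the manner of Combes and Thomas and of Froese and Herbst [12]. The remaining step uses two-body collisions to constrain a symmetry, an idea of Coleman and Mandula [13]. For $d\geq 2$ it leads to the collisional invariants classified by Spohn [14], and we include a proof of the version needed.

The paper is organized as follows. Section II defines the Hamiltonian and the class of operators. Section III recalls the closure condition of the MEP formalism. Section IV derives the relevant operators, first without and then with the field, and ends with the theorem and the evolution equations. Section V contains the conclusions.

## II. Hubbard Hamiltonian and Quasi-Local Operators

We identify the Bravais lattice with $\mathbb Z^d$, $d\ge1$, and write

$$H_0=\sum_{x,\delta,\sigma}\tau_\delta\,c^\dagger_{x\sigma}c_{x+\delta,\sigma}+U\sum_x n_{x\uparrow}n_{x\downarrow},\qquad H=H_0+hM . \tag{2}$$

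Here $M=N_\uparrow-N_\downarrow$ and $N=N_\uparrow+N_\downarrow$. The constants $h$ and $U\ne0$ are real, $\tau_{-\delta}=\tau_\delta^*$ and $\tau_0=0$. The hopping vectors, those $\delta$ with $\tau_\delta\neq0$, are finite in number and generate $\mathbb Z^d$.

The *standard model* has $\tau_\delta=-\tau<0$ for nearest neighbours and no other hopping. By *the chain* we mean $d=1$ with hopping vectors $\pm1$ only.

The band is $\varepsilon(k)=\sum_\delta\tau_\delta e^{ik\cdot\delta}$. Since the hopping vectors generate the lattice, $\varepsilon(k+p)-\varepsilon(k)$ is independent of $k$ only for $p=0$ modulo $2\pi$. Hence the two-electron energy

$$E_K(k)=\varepsilon(k)+\varepsilon(K-k)$$

is independent of $k$ for at most one real $K$. If such a value $K=P$ exists we call the band *nested*. The standard model is nested, with $P=(\pi,\dots,\pi)$. We define

$$S^+=\sum_xc^\dagger_{x\uparrow}c_{x\downarrow},\qquad \eta^+=\sum_xe^{iP\cdot x}c^\dagger_{x\uparrow}c^\dagger_{x\downarrow},$$

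the second only for a nested band. Their adjoints are $S^-$ and $\eta^-$. One has $[H_0,S^\pm]=0$ and $[H_0,\eta^\pm]=\pm U\eta^\pm$.

We shall use the particle–hole map $\Theta_p:c_{x\downarrow}\mapsto e^{ip\cdot x}c^\dagger_{x\downarrow}$, which fixes $c_{x\uparrow}$. Up to an added term $UN_\uparrow$, it reverses the sign of $U$ in $H_0$ and replaces the down-spin hopping by $-\tau_{-\delta}e^{-ip\cdot\delta}$. For $p=0$ we call the resulting Hamiltonian $H_0'$. Its down-spin band is $-\varepsilon(-k)$. For $p=P$ the hopping is unchanged and $\Theta_P\eta^+=S^+$.

**The operators.** Let $\mathcal A_\mu$ be the space of formal sums $Q=\sum_XQ_X$, where $Q_X$ is a polynomial in the fermion operators of the finite set $X$, such that

$$\sup_x\sum_{X\ni x}e^{\nu\,\mathrm{diam}X}\|Q_X\|<\infty\quad\text{for some }\nu>\mu . \tag{3}$$

Diameters are taken in the maximum norm, and $|k|_1=\sum_j|k_j|$. The maps $\Theta_p$ and $Q\mapsto[H,Q]=\sum_X[H,Q_X]$ preserve $\mathcal A_\mu$.

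We normal order each $Q_X$ and drop its constant term. This gives

$$Q=\sum_{A,B}w(A,B)\,c_A^\dagger c_B,\qquad |w(A,B)|\le C\,2^{|B|}e^{-\nu\,\mathrm{diam}(A\cup B)}, \tag{4}$$

where $A$ and $B$ are finite sets of pairs $(x,\sigma)$, not both empty. The bound holds because each coefficient of $Q_X$ is a signed sum of at most $2^{|B|}$ of its matrix elements.

Sums with the same coefficients $w$ are identified, so we work modulo the identity. All $w$ vanish exactly when the graded commutator of $Q$ with every $c_{x\sigma}$ and $c^\dagger_{x\sigma}$ vanishes. The identification is therefore respected by $\Theta_p$. The matrix elements of $Q$ between finite configurations are finite sums of the $w$ and determine them. The matrix of $[H,Q]$ is the commutator of the matrices.

We say that $Q$ has *charges* $(a,b)$ if it changes $N_\uparrow$ by $a$ and $N_\downarrow$ by $b$. Averaging over phase rotations shows that every charge component of $Q$ obeys (3).

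Let $Q\ne0$ have definite charges. Let $n$ be the least $|B|$ occurring in (4), and put $m=n+a+b$. Then $Q$ maps $n$ electrons to $m$ electrons with matrix exactly $w(A,B)$. We call this the *leading block*, of type $(m,n)$.

## III. The Closure Condition of the MEP Formalism

We set $\hbar=1$. The density operator of maximal entropy at given mean values of $O_1,\dots,O_L$ is $\exp(-\sum_{j=0}^L\lambda_jO_j)$, with $O_0=I$. This form is preserved in time when the operators close under commutation with the Hamiltonian [1,2]. The mean values then obey closed equations:

$$[H,O_j]=i\sum_{l=0}^Lg_{lj}O_l,\qquad \frac{d\langle O_j\rangle}{dt}=-\sum_{l=0}^Lg_{lj}\langle O_l\rangle . \tag{5}$$

Accordingly, we call $Q\in\mathcal A_\mu$ **relevant** if it lies in a finite-dimensional subspace of $\mathcal A_\mu$ that is invariant under $[H,\cdot\,]$. Such a subspace is spanned by generalized eigenvectors. We shall find all *eigenoperators*, $[H,Q]=\omega Q$ with $\omega\in\mathbb C$, and then exclude Jordan blocks.

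## IV. The Relevant Operators and their Evolution Equations

We begin without the field. In parts A and B the symbol $H_0$ may also stand for $H_0'$, and $U$ may have either sign.

### A. A weighted estimate for any number of electrons

Let $\mathcal F_m$ be the $m$-electron Hilbert space. For $\kappa\in\mathbb R^d$, let $\mathcal H_\kappa$ be the space of $m$-electron wave functions with finite norm

$$\|\psi\|_\kappa^2=\sum_{x,\sigma}e^{2\kappa\cdot x}\|c_{x\sigma}\psi\|^2=\sum_A|\psi(A)|^2\sum_{(x,\sigma)\in A}e^{2\kappa\cdot x}. \tag{6}$$

Let $\Pi_\ell$ project on the configurations of diameter at most $\ell$.

**Lemma 1.** *There is a vector $\kappa\neq0$, depending only on the $|\tau_\delta|$ and on $|U|$, with the following property. If $m\ge2$, $E\in\mathbb C$, $\|\psi_j\|_\kappa=1$ and $\|(H_0-E)\psi_j\|_\kappa\to0$, then $\|\Pi_\ell\psi_j\|_\kappa\to0$ for every $\ell$. For the standard model one may take $\kappa=\mu_0e_1$, with $\mu_0$ given by (1).*

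*Proof.* We suppress the index $j$ and the spin dependence of $\tau_\delta$.

*Step 1: the equation for one electron.* Define elements of $\ell^2(\mathbb Z^d;\mathcal F_{m-1})$ by

$$u_\sigma(x)=e^{\kappa\cdot x}c_{x\sigma}\psi,\qquad v_\sigma(x)=e^{\kappa\cdot x}c_{x\sigma}(H_0-E)\psi .$$

Put $(V_\delta u)(x)=u(x+\delta)$ and $(\bar nu_\sigma)(x)=n_{x,-\sigma}u_\sigma(x)$. From

$$[c_{x\sigma},H_0]=\sum_\delta\tau_\delta c_{x+\delta,\sigma}+Un_{x,-\sigma}c_{x\sigma}$$

we obtain

$$(G_\sigma+U\bar n+iD_\sigma)u_\sigma=v_\sigma, \tag{7}$$

where

$$G_\sigma=H_0+\sum_\delta\tau_\delta\cosh(\kappa\cdot\delta)V_\delta-\mathrm{Re}\,E,\qquad iD_\sigma=-\sum_\delta\tau_\delta\sinh(\kappa\cdot\delta)V_\delta-i\,\mathrm{Im}\,E .$$

Here $H_0$ acts on $\mathcal F_{m-1}$. The operators $G_\sigma$ and $D_\sigma$ are bounded and self-adjoint, and they commute.

Pair (7) with $u_\sigma$, take imaginary parts, sum over $\sigma$ and let $j\to\infty$. This gives

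$$|\mathrm{Im}\,E|\le\sum_\delta|\tau_\delta\sinh(\kappa\cdot\delta)| . \tag{8}$$

Next pair (7) with $D_\sigma u_\sigma$ and take imaginary parts. The term containing $G_\sigma$ is real and drops out, and with it the Hamiltonian of the other $m-1$ electrons. Define

$$\Delta=\max_\sigma\|D_\sigma u_\sigma\|,\qquad \Gamma^2=\|\bar nu_\sigma\|^2=\sum_xe^{2\kappa\cdot x}\|c_{x\uparrow}c_{x\downarrow}\psi\|^2 .$$

The Schwarz inequality then yields

$$\Delta\le|U|\,\Gamma+\|(H_0-E)\psi\|_\kappa . \tag{9}$$

Steps 2 and 3 prove a reverse inequality for a suitable $\kappa$,

$$\Gamma\le C_\kappa\Delta\quad\text{with}\quad C_\kappa|U|<1, \tag{10}$$

where $C_\kappa$ does not depend on $m$. Both steps use two facts about linear combinations of annihilation operators. They anticommute, and the operator norm of each is the $\ell^2$ norm of its coefficients.

*Step 2: general hopping.* Choose a direction for $\kappa$ such that a single hopping vector $\delta_*$ maximizes $\kappa\cdot\delta$. Let $\lambda=e^{\kappa\cdot\delta_*}$ grow along this direction. We have $(iD_\sigma u_\sigma)(x)=e^{\kappa\cdot x}\gamma_{x\sigma}\psi$, where

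$$\gamma_{x\sigma}=-\sum_\delta\tau_\delta\sinh(\kappa\cdot\delta)e^{\kappa\cdot\delta}c_{x+\delta,\sigma}-i(\mathrm{Im}\,E)\,c_{x\sigma}.$$

By (8), $\|\gamma_{x\sigma}\|\le C\lambda^2$. Put

$$\Phi(x,y)=e^{\kappa\cdot(x+y)/2}c_{x\uparrow}c_{y\downarrow}\psi,\qquad \Psi(x,y)=e^{\kappa\cdot(x+y)/2}\gamma_{x\uparrow}\gamma_{y\downarrow}\psi .$$

Either fermion factor may be moved to the left and bounded by its norm. Multiplying the two resulting bounds gives

$$\|\Phi(x,y)\|^2\le\|u_\uparrow(x)\|\,\|u_\downarrow(y)\|,$$

$$\|\Psi(x,y)\|^2\le C^2\lambda^4\,\|(D_\uparrow u_\uparrow)(x)\|\,\|(D_\downarrow u_\downarrow)(y)\| .$$

Consider the norm $\|\Phi\|_*=\sup_z\big(\sum_x\|\Phi(x,x+z)\|^2\big)^{1/2}$, which is invariant under shifts of either variable. The last two bounds give $\Gamma\le\|\Phi\|_*<\infty$ and $\|\Psi\|_*\le C\lambda^2\Delta$.

Now $\Psi=J_\uparrow J_\downarrow\Phi$, where

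$$J_\sigma=-\sum_\delta\tau_\delta\sinh(\kappa\cdot\delta)e^{\kappa\cdot\delta/2}V_\delta-i\,\mathrm{Im}\,E$$

acts on $x$ for $\sigma=\uparrow$ and on $y$ for $\sigma=\downarrow$. The coefficient of $V_{\delta_*}$ has modulus asymptotic to $|\tau_{\delta_*}|\lambda^{3/2}/2$. All other coefficients are $o(\lambda^{3/2})$, uniformly in $E$ by (8).

For large $\lambda$ the triangle inequality therefore gives $\|\Psi\|_*\ge c\lambda^3\|\Phi\|_*$. Thus $\Gamma\le C'\lambda^{-1}\Delta$, with $C'$ depending only on the $|\tau_\delta|$. This proves (10) once $\lambda$ is large enough.

*Step 3: the standard model.* Take $\kappa=\mu_0e_1$ and $z=e^{-\mu_0}$. Fix $x$. For each spin put

$$b_l=e^{\mu_0l}c_{x+le_1},\qquad \tilde b_l=b_{l+1}-i\xi b_l-b_{l-1},\qquad \xi=\pm\frac{\mathrm{Im}\,E}{\tau\sinh\mu_0}.$$

The sign is $+$ for hopping $-\tau$ and $-$ for the reversed hopping in $H_0'$. Then $|\xi|\le2$ by (8), and

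$$e^{\kappa\cdot x}\,\tilde b_l\psi=\pm\frac{(iDu)(x+le_1)}{\tau\sinh\mu_0}.$$

Define $g_0=0$, $g_1=1$ and $g_{l+1}=i\xi g_l+g_{l-1}$. If $\xi=2\cos\phi$, then $g_l=i^{l-1}\sin(l\phi)/\sin\phi$, so $|g_l|\le l$. The operators $r_l=g_lb_{1-l}+g_{l-1}b_{-l}$ satisfy

$$r_1=c_x,\qquad r_l-r_{l+1}=g_l\tilde b_{-l},\qquad \|r_l\|\le l\,z^{l-1}\sqrt{1+z^2}.$$

Telescoping the products $r_{l\uparrow}r_{l\downarrow}$ gives

$$c_{x\uparrow}c_{x\downarrow}=\sum_{l\ge1}\left(g_{l\downarrow}\,r_{l+1,\uparrow}\tilde b_{-l,\downarrow}-g_{l\uparrow}\,r_{l\downarrow}\tilde b_{-l,\uparrow}\right).$$

Apply this to $e^{\kappa\cdot x}\psi$ and take the $\ell^2$ norm in $x$. The remainder $r_{l\uparrow}r_{l\downarrow}$ contributes at most $2l\|r_l\|\,\|\psi\|_\kappa$, which tends to zero. Hence

$$\Gamma\le\frac{\Delta\sqrt{1+z^2}}{\tau\sinh\mu_0}\sum_{l\ge1}\left(l^2z^{l-1}+l(l+1)z^l\right)=\frac{\Delta}{\tau\sinh\mu_0}\,\frac{(1+3z)\sqrt{1+z^2}}{(1-z)^3}.$$

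For $0<z<1$ we have $(1+3z)\sqrt{1+z^2}\le(1+3z)(1+z^2/2)<(1+z)^3$. So

$$C_\kappa<\frac{\coth^3(\mu_0/2)}{\tau\sinh\mu_0}=\frac1{|U|},$$

which is (10).

*Step 4: conclusion.* By (9) and (10), $\Delta\to0$ as $j\to\infty$. In Fourier space $D_\sigma$ is multiplication by a nonconstant trigonometric polynomial. The normalized measure $\epsilon(s)$ of the set where its modulus is below $s$ therefore tends to zero with $s$.

Split the Fourier transform of $\varphi\in\ell^2(\mathbb Z^d)$ along this set. For any finite set $Y$ of sites we obtain

$$\|1_Y\varphi\|\le s^{-1}\|D_\sigma\varphi\|+\sqrt{|Y|\,\epsilon(s)}\;\|\varphi\| .$$

Apply this to $\varphi(x)=\langle B|u_\sigma(x)\rangle$, with $Y$ the cube of radius $\ell$ about a site of $B$. Such a site exists because $m\ge2$. Summing squares over $B$ and $\sigma$ gives

$$\limsup_j\|\Pi_\ell\psi_j\|_\kappa^2\le(2\ell+1)^d\max_\sigma\epsilon(s).$$

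Let $s\to0$. ∎

For general hopping we set $\mu_0=|\kappa|_1$. In one dimension, off the chain, it is enlarged once in part C. From now on all operators belong to $\mathcal A_{\mu_0}$.

### B. The leading block of an eigenoperator

**Lemma 2.** *Let $Q\ne0$ be an eigenoperator of $H_0$ with definite charges. If its leading block has type $(m,n)$ with $m,n\ge1$, then $m=n=1$.*

*Proof.* By (4) and the Schur test, the leading block $Z:\mathcal F_n\to\mathcal F_m$ is bounded. Since $e^{iH_0t}Ze^{-iH_0t}=e^{i\omega t}Z$, the frequency $\omega$ is real.

Suppose that $m\ge2$. The case $n\ge2$ is the same with $Z^\dagger$ in place of $Z$. The operator $T=ZZ^\dagger$ is positive, nonzero, and commutes with $H_0$. For nonempty $B$,

$$\mathrm{diam}(A\cup A')\le\mathrm{diam}(A\cup B)+\mathrm{diam}(B\cup A').$$

Hence for $\mu_0<\nu'<\nu$,

$$|T(A,A')|\le Ce^{-\nu'\mathrm{diam}(A\cup A')} .$$

The square roots of the weights of $A$ and $A'$ in (6) differ by a factor of at most $e^{|\kappa|_1\mathrm{diam}(A\cup A')}$. By the Schur test again, $T$ and $H_0$ are bounded on $\mathcal H_\kappa$, and

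$$\|(1-\Pi_\ell)T\|_\kappa\to0\qquad(\ell\to\infty). \tag{11}$$

Choose $A$ with $T(A,A)>0$. Diagonal matrix elements do not depend on the weight, so positivity of $T$ on $\mathcal F_m$ gives

$$\|T^l\|_\kappa\ge T^l(A,A)\ge T(A,A)^l .$$

Thus $T$ has positive spectral radius on $\mathcal H_\kappa$. A boundary point of the spectrum is an approximate eigenvalue, so $T$ has an approximate eigenvalue $\lambda\neq0$.

Consider the Banach space of bounded sequences in $\mathcal H_\kappa$ modulo null sequences. There the kernel of $T-\lambda$ is closed, nonzero and invariant under $H_0$. The restriction of $H_0$ to it has an approximate eigenvalue $E$. A diagonal choice gives unit vectors $\psi_j\in\mathcal H_\kappa$ with

$$(T-\lambda)\psi_j\to0,\qquad (H_0-E)\psi_j\to0 .$$

By (11), for a fixed large $\ell$ we have $\|(1-\Pi_\ell)\psi_j\|_\kappa\le\frac12$ for all large $j$. This contradicts Lemma 1. ∎

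To treat one-electron blocks without assuming translation invariance, we regard the Fourier transform of a bounded function on $\mathbb Z^d$ as a distribution. We need the following observation.

**(C)** Let $\varphi_k\in\ell^\infty(\mathbb Z^d)$ depend analytically on real $k$, and suppose $F(k,p)\hat\varphi_k(p)=0$ with $F$ smooth. If $F(k_0,p_0)\ne0$, then all the $\hat\varphi_k$ vanish on one neighbourhood of $p_0$.

Indeed, they vanish there for $k$ near $k_0$, and their pairing with a test function is analytic in $k$.

**Lemma 3.** *Let $\varepsilon_1,\varepsilon_2$ be hopping operators, each with band $\varepsilon(k)$ or $-\varepsilon(-k)$. Let $q\ne0$ satisfy $|q(x,y)|\le Ce^{-\nu|x-y|}$ and $\varepsilon_1q-q\varepsilon_2=\omega q$. Then there is a real $p$ such that $\varepsilon_1(k+p)-\varepsilon_2(k)=\omega$ for all $k$. Moreover $q$ maps $e^{ik\cdot x}$ to $f(k)e^{i(k+p)\cdot x}$, with $f$ analytic for $|\mathrm{Im}\,k|_1<\nu$.*

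*Proof.* The function $\varphi_k(x)=\sum_yq(x,y)e^{ik\cdot(y-x)}$ is bounded in $x$ and analytic in $k$. It satisfies

$$\big(\varepsilon_1(k+p)-\varepsilon_2(k)-\omega\big)\hat\varphi_k(p)=0 .$$

By (C), $\hat\varphi_k$ is supported at those $p$ for which the bracket vanishes for all $k$. There is at most one such $p$, and there is one because $q\neq0$. A bounded function whose Fourier transform is supported at $p$ is a multiple of $e^{ip\cdot x}$. ∎

### C. Neutral eigenoperators

We return to the Hamiltonian $H_0$ of (2). Let $Q\ne0$ be an eigenoperator with charges $(0,0)$. By Lemma 2 its one-electron block is nonzero. By Lemma 3, $\omega=0$ and this block is multiplication by functions $f_\uparrow(k)$ and $f_\downarrow(k)$.

Consider one electron of each spin. In this sector $Q$ is the sum of its one-electron parts and a kernel $W$ obeying (4). We average $W$ over translations in large cubes and take a pointwise convergent subsequence. The limit is translation invariant and obeys the same bound and the same commutation relation. We use it in place of $W$.

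At total momentum $K$, $H_0$ is multiplication by $E_K(k)$ plus $U$ times the projection on the constant function. Similarly $Q$ is multiplication by

$$F_K(k)=f_\uparrow(k)+f_\downarrow(K-k)$$

plus the integral operator with kernel

$$W_K(k,k')=\sum_{x,y,x'}W(x,y;x',0)\,e^{-ik\cdot x-i(K-k)\cdot y+ik'\cdot x'} .$$

The vanishing of their commutator reads

$$\big(E_K(k)-E_K(k')\big)W_K(k,k')=U\big(I(k)-I'(k')\big), \tag{12}$$

where, with normalized integrals over the real Brillouin zone,

$$I(k)=F_K(k)+\int W_K(k,p)\,dp,\qquad I'(k')=F_K(k')+\int W_K(p,k')\,dp .$$

Call a complex momentum $k$ *allowed* if $|\mathrm{Im}\,k|_1<\nu/3$. By analytic continuation, (12) holds whenever $k$, $K-k$ and $k'$ are allowed.

Suppose that $E_K$ is nonconstant and that $k$, $K-k$, $\tilde k$ and $K-\tilde k$ are allowed. We claim that

$$E_K(k)=E_K(\tilde k)\quad\Longrightarrow\quad F_K(k)=F_K(\tilde k). \tag{13}$$

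Since $U\neq0$, Eq. (12) with $k'=k$ gives $I(k)=I'(k)=I(\tilde k)$. Then (12) gives $W_K(k,p)=W_K(\tilde k,p)$ for every real $p$ with $E_K(p)\neq E_K(k)$, hence for almost every $p$. The integrals in $I(k)$ and $I(\tilde k)$ thus agree, and (13) follows.

The choice $\tilde k=K-k$ shows that

$$f_\uparrow-f_\downarrow\ \text{is constant.} \tag{14}$$

This holds on the chain as well. Write $f=f_\uparrow$. Off the chain we now show that

$$f=\alpha\varepsilon+\text{constant}. \tag{15}$$

*The case $d\ge2$.* By the Cauchy–Binet formula, the Hessian determinant of $\varepsilon$ is

$$(-1)^d\sum_{\{\delta_1,\dots,\delta_d\}}\det(\delta_1,\dots,\delta_d)^2\,\tau_{\delta_1}\cdots\tau_{\delta_d}\,e^{ik\cdot(\delta_1+\dots+\delta_d)} .$$

Take a linear functional with distinct values on the hopping vectors. Among the bases formed of hopping vectors, the one chosen greedily is the unique basis of largest total value. Its term cannot cancel, so the determinant is not identically zero. Hence $v=\nabla\varepsilon$ is a coordinate on some open set, ranging over a ball. There we write $\nabla f=\mathbf f(v)$.

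By (13), $\nabla F_K$ is a multiple of $\nabla E_K$ wherever the latter is nonzero. That is,

$$\mathbf f(v)-\mathbf f(v')=\alpha(v,v')\,(v-v')\qquad(v\ne v').$$

Adding this relation around a nondegenerate triangle shows that $\alpha$ has the same value on its three sides. So $\alpha$ is constant, and $\nabla f-\alpha\nabla\varepsilon$ is a constant vector on the open set. By analyticity it is constant everywhere, and by periodicity it is zero. This is (15).

*The case $d=1$ with hopping range $R\ge2$.* We regard $\varepsilon$ and $f=\sum_lf_lz^l$ as functions of $z=e^{ik}$, and write $\dot f=z\,df/dz$. Consider collisions $(z_1,z_2)\to(z_3,z_4)$ with

$$z_1=1/s,\qquad z_2=y,\qquad z_3=\theta/s,\qquad z_4=y/\theta .$$

They conserve momentum. The equation of energy conservation, multiplied by $s^R$, is analytic at $s=0$, where it becomes $\theta^R=1$. It therefore has an analytic solution $\theta(s,y)$ with $\theta(0,y)=\zeta=e^{2\pi i/R}$.

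The band is not a function of $z^R$, so there is $y_0\neq0$ with $\dot\varepsilon(y_0)\ne\dot\varepsilon(y_0/\zeta)$. Choose $s_0<1$ so small that, for $|s|\le s_0$ and $|y-y_0|\le s_0$, the function $\theta$ is analytic, $y\theta\ne0$ and $\dot\varepsilon(z_2)\ne\dot\varepsilon(z_4)$. Enlarge $\mu_0$ so that all four momenta are allowed when $|s|=s_0$. These choices depend only on the band. On this circle $|z_1z_2|\neq1$ if $s_0$ is small, so the top coefficient $\tau_R+\tau_{-R}(z_1z_2)^{-R}$ of $E_K$ is nonzero and (13) applies.

Thus $g(z_1)+g(z_2)=g(z_3)+g(z_4)$ for both $g=\varepsilon$ and $g=f$. Applying $y\partial_y$ gives

$$\dot g(z_2)-\dot g(z_4)=\frac{y\,\partial_y\theta}{\theta}\,\big(\dot g(z_3)-\dot g(z_4)\big).$$

Eliminating the factor $y\,\partial_y\theta/\theta$, which is nonzero by the case $g=\varepsilon$, we find on $|s|=s_0$

$$\dot f(z_3)=\dot f(z_4)+\varrho(s,y)\big(\dot\varepsilon(z_3)-\dot\varepsilon(z_4)\big),\qquad \varrho=\frac{\dot f(z_2)-\dot f(z_4)}{\dot\varepsilon(z_2)-\dot\varepsilon(z_4)} .$$

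The right side is analytic in $|s|\le s_0$ except for a pole of order at most $R$ at $s=0$. We compute the Laurent coefficients of $\dot f$ on the contour $z_3(s)$, $|s|=s_0$, which winds once around the origin. The residue at $s=0$ gives $f_l=0$ for $l>R$, and $f_R=\varrho(0,y)\tau_R$.

So $\varrho(0,y)$ is a constant $\alpha$. For $g=f-\alpha\varepsilon$ this says $\dot g(y)=\dot g(y/\zeta)$. Hence $g$ contains only powers of $z^R$, and it contains no positive ones.

The same argument with $z\to1/z$, enlarging $\mu_0$ likewise, gives $\alpha'$ such that $f-\alpha'\varepsilon$ contains only nonnegative powers of $z^R$. Then $(\alpha-\alpha')\varepsilon$ is a function of $z^R$, so $\alpha=\alpha'$ and $g$ is constant. This is (15).

By (14) and (15), some combination of $H_0$, $N$ and $M$ has the same one-electron block as $Q$. The difference is a neutral eigenoperator with zero one-electron block, and it vanishes by Lemma 2. Thus, off the chain, the neutral eigenoperators are spanned by $H_0$, $N$ and $M$.

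### D. Charged eigenoperators

This part includes the chain. Let $Q\neq0$ be an eigenoperator of $H_0$ with charges $(a,b)\ne(0,0)$.

If $ab<0$, every term of $Q$ both creates and annihilates electrons. Lemma 2 then forces $(a,b)=\pm(1,-1)$. If $ab>0$, the same argument applies to $\Theta_0Q$, an eigenoperator of $H_0'$ with charges $(a,-b)$. It gives $(a,b)=\pm(1,1)$. Up to adjoints and exchange of the two spins, four cases remain.

*Charges $(1,-1)$.* By Lemmas 2 and 3, $\omega=0$ and the one-electron block flips the spin and multiplies by a function $g(k)$. The operator $[S^-,Q]$ is neutral and conserved, with $f_\uparrow=-g$ and $f_\downarrow=g$. By (14), $g$ is constant. Then $Q-gS^+$ vanishes by Lemma 2.

*Charges $(1,1)$.* Lemmas 2 and 3, applied to $\Theta_0Q$, show that $\varepsilon(k+p)+\varepsilon(-k)$ is constant for some $p$. So the band is nested. Now $\Theta_PQ$ falls under the previous case with $U$ reversed. Hence $Q$ is a multiple of $\eta^+$.

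*Charges $(a,0)$ with $a\ge2$.* By Lemma 2 the leading block has $n=0$. So $\psi=Q|0\rangle$ is a nonzero wave function of $a$ up electrons, and $S^+S^-\psi=a\psi$. The eigenoperator $[S^-,Q]$ has charges $(a-1,1)$, so it is zero or a multiple of $\eta^+$. It maps $|0\rangle$ to $S^-\psi$. Since $S^+\eta^+|0\rangle=0$, we get $\psi=0$, a contradiction.

*Charges $(1,0)$.* Again $n=0$. Thus $Q|0\rangle$ is a nonzero bounded function $g(x)$, an eigenfunction of the hopping with eigenvalue $\omega$. Choose $p$ in the support of $\hat g$, so that $\varepsilon(p)=\omega$. Choose a real $p'$ with $\nabla\varepsilon(p')\neq\nabla\varepsilon(p)$.

Applied to a down electron in the state $e^{ip'\cdot y}$, the operator $Q$ gives

$$g(x)e^{ip'\cdot y}+\varphi(x,y),$$

where $\varphi$ decays exponentially in $x-y$, uniformly in $y$. This is an eigenfunction of $H_0$ with eigenvalue $E=\varepsilon(p)+\varepsilon(p')$. Its first term is an eigenfunction of the hopping with the same eigenvalue. Put

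$$s(y)=g(y)e^{ip'\cdot y}+\varphi(y,y),\qquad \varphi_k(y)=\sum_r\varphi(y+r,y)e^{-ik\cdot r}.$$

After a Fourier transform in $y$, the eigenvalue equation reads

$$\big(E_K(k)-E\big)\hat\varphi_k(K)=-U\hat s(K). \tag{16}$$

Near $K_0=p+p'$, the implicit function theorem gives a smooth real solution $k(K)$ of $E_K(k)=E$ with $k(K_0)=p$. We may substitute it in (16). The sum over $r$ still converges as a distribution, because derivatives of $e^{-ik(K)\cdot r}$ grow only polynomially in $r$. Hence $\hat s=0$ near $K_0$.

Since $E_{K_0}$ is nonconstant, (C) now shows that every $\hat\varphi_k$ vanishes near $K_0$. Integrating over $k$, so does the Fourier transform of $\varphi(y,y)$. By the definition of $s$, the distribution $\hat g$ then vanishes near $p$. This contradicts the choice of $p$.

Thus the only charged eigenoperators of definite charges are the multiples of $S^\pm$ and $\eta^\pm$.

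### E. The magnetic field term and the evolution equations

On operators with charges $(a,b)$, the field adds the constant $h(a-b)$ to $[H_0,\cdot\,]$. Each charge component of an eigenoperator of $H$ is therefore one of the operators found in parts C and D.

It remains to exclude Jordan blocks. Suppose $[H,Q']-\omega Q'=Q$, where $Q\ne0$ is an eigenoperator of frequency $\omega$. Taking a component, we may assume that both have the same definite charges. Applying $\Theta_P$ if necessary, these are $(0,0)$ or $\pm(1,-1)$. The one-electron blocks $q'$ and $q$ are then bounded, $q\ne0$ and $\omega$ is real. But

$$e^{iHt}q'e^{-iHt}=e^{i\omega t}(q'+itq).$$

The left side has constant norm and the right side is unbounded in $t$, a contradiction. We have proved the following result.

**Theorem.** *For the Hamiltonian (2) with $U\neq0$ there is a finite $\mu_0$, depending only on the hopping and on $|U|$, such that the following holds for every $h$. For the standard model in any dimension, $\mu_0$ is given by (1).*

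1. *Except on the nearest-neighbour chain, the relevant operators in $\mathcal A_{\mu_0}$ are, modulo the identity, exactly the linear combinations of*
$$H,\quad N,\quad M,\quad S^+,\quad S^-,\quad \eta^+,\quad \eta^- .$$
*The last two are present only if the band is nested.*
2. *On the chain they are the linear combinations of $S^\pm$, $\eta^\pm$ and the neutral conserved quantities. Each of the latter is determined by its action on one electron, and is therefore translation invariant.*

In case 1 the complete system (5) is

$$\frac{d\langle H\rangle}{dt}=\frac{d\langle N\rangle}{dt}=\frac{d\langle M\rangle}{dt}=0,$$

$$\frac{d\langle S^\pm\rangle}{dt}=\pm2ih\langle S^\pm\rangle,\qquad \frac{d\langle\eta^\pm\rangle}{dt}=\pm iU\langle\eta^\pm\rangle . \tag{17}$$

For $h\ne0$ the conserved quantities in $\mathcal A_{\mu_0}$ are thus spanned by $H$, $N$ and $M$. In both cases of the theorem, no operator supported on finitely many sites is relevant, apart from multiples of the identity. In particular, the single-site operators of [2] belong to no finite closed set once the hopping is treated exactly.

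The threshold (1) behaves as $(8|U|/\tau)^{1/4}$ at weak coupling and as $\ln(2|U|/\tau)$ at strong coupling. The bound pair of the standard model provides a check on it. Take $K=(i\mu,\pi,\dots,\pi)$, and let $z$ be the root with $|z|<1$ of

$$2\tau\cosh(\mu/2)\,(z-z^{-1})=U .$$

The function $e^{iK\cdot(x+y)/2}z^{|x_1-y_1|}$, restricted to $x-y$ parallel to $e_1$, solves the two-electron eigenvalue equation. If $|U|>2\tau\sinh\mu$, then $|z|<e^{-\mu/2}$. Slow cutoffs in the centre of mass then give approximate eigenvectors that violate the conclusion of Lemma 1 for $\kappa=\mu e_1$. At strong coupling, the rate in that lemma is therefore asymptotically within $\ln2$ of the best possible along an axis.

This limits the method, and does not show that further relevant operators exist. Excluding slower tails off the chain would require ruling out operators that count bound pairs, which we have not done. Lattices with several sites per cell and orbital magnetic fields are also not covered.

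## V. Conclusions

We have found all relevant operators of the Hubbard Hamiltonian with a magnetic field term, without any mean field approximation, among operators with tails decaying at a rate above $\mu_0$. The nearest-neighbour chain is the only model with finite-range hopping on a Bravais lattice that has any beyond the energy, the particle number, the spin and the $\eta$-pairs. In the mean field treatment the magnetic field enlarges the relevant set from seven operators to eighteen. For the full Hamiltonian it leaves the set unchanged and only makes the spin precess.
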